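# Rank 3 reflective hyperbolic lattices over $\mathbb Z[\sqrt2]$: a corrected count by counting corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify by hand the strongly squarefree reflective arithmetic lattices of signature $(2,1)$ over $\mathbb Z[\sqrt2]$. There are 146 isometry classes, which corrects the number 432 given by Mark. The Gauss–Bonnet theorem reduces reflectivity to a comparison between the area of an orbifold and its corners. We count the corners with quadratic residue symbols, so no search for roots is needed.

## 1. Introduction, statement of the main theorem

An integral lattice over $\mathbb Z[\sqrt2]$ of signature $(2,1)$ is *arithmetic* if its Galois conjugate is definite. Its isometry group then acts discretely and cocompactly on the hyperbolic plane. The lattice is *reflective* if reflections generate a subgroup of finite index, and *strongly squarefree* if its determinant is squarefree. As in [5], we scale by a unit to make the conjugate positive definite.

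The main theorem of Mark's paper [5] states that there are 432 lattices with all these properties. As a count of isometry classes that statement is false, so we prove the following corrected version.

**Theorem 1.** *Up to isometry, there are exactly 146 strongly squarefree reflective arithmetic lattices of signature $(2,1)$ over $\mathbb Z[\sqrt2]$. They are listed in the appendix.*

Allowing negative definite conjugates gives 292 isometry classes and 146 similarity classes. Any list of 432 such lattices must therefore contain repetitions.

Nikulin [8] and Allcock [1] carried out the classification over $\mathbb Z$ using thin parts of polygons. Mark adapted that method to $\mathbb Z[\sqrt2]$. She enumerated about 194,000 root configurations by computer, searched along chamber boundaries, and treated 48 remaining cases separately. Mcleod [6] recently repeated the computation with exact certificates, and reports two classes missing from her list.

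The closest precedent for our argument is Nikulin's formula for the number of classes of non-reflective central symmetries [8, Part I], which gives a necessary condition for reflectivity. Counting corners gives a condition that is also sufficient. Covolumes were used to bound arithmetic reflection groups by Long, Maclachlan and Reid [4], and describing finite subgroups by local conditions is a familiar idea (see [3]). Lemma 8 follows Mark's analysis of $A_2$ corners. No result of [5] or [6] is used in the proof.

Section 2 gives the reflectivity criterion and describes all strongly squarefree lattices. Section 3 counts their corners. Section 4 reduces the problem to a short list, and Section 5 settles that list.

## 2. Background

### 2.1. Lattices and their invariants

Put $F=\mathbb Q(\sqrt2)$, $\mathfrak o=\mathbb Z[\sqrt2]$, $\varepsilon=1+\sqrt2$ and $\varpi=2+\sqrt2$. Let $O$ be the completion of $\mathfrak o$ at $\varpi$. Every nonzero ideal of $\mathfrak o$ has a totally positive generator, unique up to the square of a unit. Primes and divisors will mean such generators, modulo squares of units.

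From now on a *lattice* is strongly squarefree of signature $(2,1)$, with positive definite conjugate. Its determinant is $-\varepsilon d$ or $-\varepsilon\varpi d$, where $d$ is a product of $k$ distinct odd primes.

For $q\mid\varpi d$, put $\eta_q=+1$ if $V=L\otimes F$ is isotropic at $q$, and $\eta_q=-1$ otherwise. The only other anisotropic place is the second real one, so Hilbert reciprocity gives
$$\eta_\varpi=-\prod_{q\mid d}\eta_q .$$
We write
$$\eta=(\eta_q)_{q\mid d},\qquad f=\prod_{q\mid d}\frac{Nq+\eta_q}{2}.$$

Let $\Gamma=\Gamma(L)$ be the group of isometries preserving the future cone. A *corner of order $m$* is a $\Gamma$-orbit of points of the hyperbolic plane lying on exactly $m\ge2$ mirrors. The stabilizer of such a point is dihedral of order $2m$. Since traces lie in $F$, a nontrivial rotation in $\Gamma$ has order $2,3,4,6$ or $8$.

### 2.2. A criterion for reflectivity

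**Lemma 1.** *The center of a rotation in $\Gamma$ of order $n=3$ or $4$ lies on a mirror.*

*Proof.* Identify the plane $P\subset V$ orthogonal to the axis with $F(\zeta_n)$, and put $L_P=L\cap P$. This is an invertible module over its multiplier ring, which is $\mathfrak o[\zeta_3]$, $\mathbb Z[\zeta_8]$ or $\mathfrak o[i]=\mathfrak o+\sqrt2\,\mathbb Z[\zeta_8]$. The first two have class number one by Minkowski's bound. So does the third, because $\zeta_8$ generates $(\mathbb Z[\zeta_8]/\sqrt2)^\times$. We may therefore take $L_P$ to be the ring itself.

The projection $x'\in P$ of any $x\in L$ lies in $(1-\zeta_n)^{-1}L_P$. For each of the three rings this implies $x'+\overline{x'}\in\mathfrak o\subset L_P$. Hence the reflection that fixes the axis and sends $x'$ to $-\overline{x'}$ preserves $L$. ∎

Let $X$ be the quotient of the hyperbolic plane by $\Gamma$, and define
$$E(L)=\sum_{\text{corners}}\Bigl(1-\frac1m\Bigr)-\frac{\operatorname{area}(X)}{\pi}.$$

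**Lemma 2.** *The number $E(L)$ is an integer, and $L$ is reflective if and only if $E(L)\ge1$. In that case the reflection subgroup has index $2/E(L)$ in $\Gamma$.*

*Proof.* By Lemma 1, the interior cone points of the compact surface $X$ have order 2. If there are $\nu$ of them, Gauss–Bonnet gives $E=2\chi(X)-\nu$.

Write $\Gamma=W\rtimes H$, where $W$ is the reflection subgroup and $H$ is the stabilizer of a chamber. If $H$ is finite, the chamber is a compact polygon. The group $H$ contains no reflection, so it permutes the vertices freely. The area formula for a polygon then gives $|H|E=2$.

Conversely, if $E>0$ then there is a corner, so $X$ has boundary. Thus $X$ is a disc and $\nu\le1$. The chamber is simply connected, so $H$ is the orbifold fundamental group of the interior of $X$. This group is finite. ∎

### 2.3. Types and neighbors

Suppose $\varpi\mid\det L$. We say that $L$ has *type A* if all its norms are divisible by $\varpi$, and *type C* otherwise.

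For a lattice $U$ of odd determinant, $y\mapsto y^2$ defines an additive map
$$\varphi:U/\varpi U\to\mathfrak o/2\mathfrak o$$
between groups of orders 8 and 4. Its image contains a unit, since an alternating form of rank 3 is degenerate. We say that $U$ has *type B* if $\varphi$ is onto, and *type D* otherwise. A superscript on a type records $\eta_\varpi$.

There are three nonzero classes $y\in U/\varpi U$ with $\varpi\mid y^2$. For each of them, let $U_y$ be $U+\mathfrak o\,y/\varpi$ with the form multiplied by $\varpi$. This is a lattice with the same $(d,\eta)$. It has type A if $\varphi(y)=0$ and type C otherwise. We call $U$ and $U_y$ *neighbors*, and regard them as modules in one vector space. They coincide at all odd primes.

**Lemma 3.** *The neighbors of a lattice have the following types. In particular, type D occurs only when $\eta_\varpi=+1$.*

| lattice | A⁻ | A⁺ | B | C | D |
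|---|---|---|---|---|---|
| neighbors | B, B, B | B, D, D | A, C, C | B | A, A, A |

*Proof.* For B and D, count the kernel of $\varphi$.

A neighbor of a lattice of type C can only be the index 2 sublattice of vectors with norm divisible by $\varpi$. Over $O$ the lattice has an orthogonal basis $x_1,x_2,x_3$ with norms of valuations $0,0,1$. The sublattice is spanned by $x_1+x_2,\ \varpi x_1,\ x_3$. Its form is divisible by $\varpi$, so it is indeed a neighbor.

Let $\Lambda$ have type A. Write $\Lambda\otimes O=K\perp Oz$, with $K$ unimodular and $z^2$ of valuation 1. After adding $z$ to basis vectors of $K$ where necessary, and changing the complement, all norms in $K$ lie in $2O$. By [9, 93:11], $K$ is then a hyperbolic plane or the root lattice $A_2$. These cases give $\eta_\varpi=+1$ and $-1$ respectively.

The neighbors of $\Lambda$ correspond to the totally isotropic planes of the alternating space $\Lambda/\varpi\Lambda$, whose radical is spanned by $z$. There are three such planes. Locally the neighbors are
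$$U=Ov+O\varpi w+Oz,\qquad \Lambda=U_{\varpi w}, \tag{1}$$
where $v$ runs over the nonzero classes of $K/\varpi K$ and $w\in K$ satisfies $v\cdot w=1$. The lattice $U$ has type B exactly when $v^2/2$ is a unit. This holds for all three classes in $A_2$ and for one class in the hyperbolic plane. ∎

Let $r$ be a primitive vector of $\Lambda\otimes O$ whose reflection preserves $\Lambda\otimes O$. If its $z$-coordinate is a unit, then $r^2$ has valuation 1, and we call $r$ *short*. Otherwise $r$ has a unit inner product with some lattice vector. Then $r^2$ has valuation 2, and we call $r$ *long*.

A vector lying in two neighbors of $\Lambda$ lies in all three, and is a multiple of $z$ modulo $\varpi$. So a long vector lies in only one neighbor.

**Lemma 4.** *Work over $O$. Let $r$ be as above and let $U$ be a neighbor of $\Lambda$.*

1. *If $r\in U$, its reflection preserves $U$ and each neighbor of $U$.*
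2. *If $r\notin U$ is short, its reflection preserves $U$ and interchanges the two neighbors of $U$ other than $\Lambda$.*
3. *If $r\notin U$ is long, its reflection does not preserve $U$.*

*Proof.* We use the unimodular form of $U$. In case 1 the norm of $r$ has valuation at most 1, so the reflection is the identity modulo $\varpi U$.

In the other cases $y_0=\varpi r$ is primitive in $U$, with norm of valuation 2 or 3. Valuation 3 is impossible for a root of a unimodular lattice. With valuation 2, the reflection acts on $U/\varpi U$ by $y\mapsto y+(y\cdot y_0)y_0$. In the notation (1) we have $y_0\equiv\varpi w$, so it interchanges $v$ and $v+\varpi w$. ∎

### 2.4. Classes and areas

We use two standard results, specialized to the field $F$, which has narrow class number one.

**(I)** An indefinite lattice of rank at least 3 is alone in its genus if, at every finite prime, the spinor norms of its rotations include all units [9, 102:7 and 104:5].

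**(II)** Suppose a ternary quadratic module on our space $V$ has squarefree half-discriminant $\varpi d$, up to a unit. Its even Clifford algebra is an Eichler order $\mathcal E$ of reduced discriminant $\varpi d$, and its special orthogonal group is the normalizer of $\mathcal E$ modulo $F^\times$. The subgroup $\mathcal E^1/\{\pm1\}$ has index $2^{k+2}$, with one factor 2 for each prime and one for units of reduced norm $-\varepsilon$. By Shimizu's formula, that subgroup has coarea
$$\frac{8\pi\,\zeta_F(2)\,8^{3/2}}{(4\pi^2)^2}\prod_{q\mid\varpi d}(Nq+\eta_q)=\frac\pi6\prod_{q\mid\varpi d}(Nq+\eta_q).$$
See [2] and [10, Chapters 22, 23, 28 and 39].

**Lemma 5.** *Fix $(d,\eta)$. There is exactly one isometry class of each of the types A, B, C, and also one of type D if $\eta_\varpi=+1$. The areas are as follows.*

| type | A⁻ | A⁺, B | C | D |
|---|---|---|---|---|
| $\operatorname{area}(X)/\pi$ | $f/24$ | $f/8$ | $f/4$ | $f/12$ |

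*Proof.* Take the quaternion algebra ramified at the second real place and at the primes with $\eta_q=-1$. Scale its trace zero subspace to have determinant $-\varepsilon\varpi d$. A local ternary space is determined by its determinant and its isotropy, so this space contains a lattice of type A. Lemma 3 supplies the other types.

At an odd prime, a lattice is determined by its determinant and its isotropy. The same holds at $\varpi$ for type A. Isometries of $K$ permute the neighbors (1) of a given type transitively. The reflection in $z+w$ interchanges the two C-neighbors of a lattice of type B. Hence each type forms one genus.

We check the hypothesis of (I). At odd primes it holds because there is a binary unimodular summand [9, 92:5]. At $\varpi$, let $U$ be as in (1), and compute norms in $U$.

- If $U$ has type B, then $z$ has a unit norm $u$. By Hensel's lemma, the norms of the vectors $z+v+\beta\varpi w$ with $\beta\in O$ fill the coset $u+\varpi+2O$. Their ratios to $u$ generate $O^\times$. The reflections in all these vectors preserve $U$ and its neighbors, which covers types A, B and C.
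- If $U$ has type D, take $v,w$ isotropic and use the vectors $v+\beta\varpi w$ of norm $2\beta$, for $\beta\in O^\times$.

Now let $\Lambda$ have type A. Its vectors of norm divisible by 2 form a sublattice $\Lambda_0$, locally equal to $K\perp O\varpi z$. At $\varpi$ we have $\Lambda=\Lambda_0+2\Lambda_0^*$, so the two lattices have the same isometries. Applying (II) to $\Lambda_0$ with the form $x^2/2$ gives the area $\pi(2+\eta_\varpi)f/24$.

Finally, suppose that $L$ has $n$ neighbors isometric to $L'$, and that $L'$ has $n'$ neighbors isometric to $L$. Then $n\operatorname{area}(X)=n'\operatorname{area}(X')$. Indeed, both sides are the sum of the coareas of the stabilizers over all classes of neighboring pairs. Lemma 3 now gives the other areas. ∎

## 3. Counting corners

### 3.1. Diagonal forms

For an odd prime $q$, put
$$s_q=\Bigl(\frac{-1}q\Bigr),\qquad e_q=\Bigl(\frac\varepsilon q\Bigr),\qquad p_q=\Bigl(\frac\varpi q\Bigr).$$
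Since $F(\sqrt\varpi)=\mathbb Q(\cos\frac\pi8)$, we have $p_q=1$ exactly when $Nq\equiv\pm1\pmod{16}$.

A *triple* is an ordered factorization $abc=d$ or $abc=\varpi d$. We think of it as a placement of primes in three slots. It defines the diagonal lattice $\langle a,b,-\varepsilon c\rangle$, whose invariant at $q\mid d$ is
$$\sigma_q=\prod_x\Bigl(\frac xq\Bigr)\cdot\begin{cases}e_q&\text{if }q\mid ab,\\ s_q&\text{if }q\mid c.\end{cases}\tag{2}$$
Here $x$ runs over the primes in the two slots not containing $q$.

An odd integer of $F$ is $1$ modulo 2 exactly when its norm is $1$ modulo 4. The diagonal lattice therefore has

- type C if $abc=\varpi d$;
- type D if $abc=d$ and $Na\equiv Nb\equiv-Nc\pmod4$;
- type B otherwise.

We give the triple the same type. Let $R$, $M$ and $S$ be **half** the numbers of triples with $\sigma=\eta$ of types C, B and D respectively. Put
$$T=R+M+S,\qquad Z=M+2S.$$
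Note that $S=0$ when $\eta_\varpi=-1$.

**Lemma 6.** *The number of corners of even order is as follows.*

| type | A, B⁺ | B⁻ | C | D |
|---|---|---|---|---|
| corners | $R+M+3S$ | $R+3M$ | $2R+2M$ | $2M+4S$ |

*Proof.* A *frame* is an ordered set of three orthogonal lines in $V$, the last of them time-like. Call a lattice *invariant* if it is preserved by the sign changes on these lines.

The frames for which $L$ is invariant correspond to ordered pairs of perpendicular mirrors. Each corner of even order accounts for two $\Gamma$-orbits of such pairs. By Lemma 5 it suffices to count framed lattices of each type up to isometry, and divide by 2. The only isometries of a framed space are the sign changes. So we must list the framed spaces, and the invariant lattices in each.

Suppose $L$ is invariant. Then so is some lattice $\Lambda$ of type A, namely $L$ itself, a neighbor, or (for type C) a neighbor's neighbor. For type D we use that a 2-group acting on three objects fixes one.

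Let $r_1,r_2,r_3$ be primitive vectors of $\Lambda$ on the three lines. They span a totally isotropic subspace modulo $\varpi$, so they lie in a neighbor $U_0$ of $\Lambda$. They form a basis at every odd prime, and their norms in $U_0$ have valuation at most 1 at $\varpi$. Since $\det U_0$ is odd, there are two cases.

- All three norms are odd. Then $U_0=\langle a,b,-\varepsilon c\rangle$ with $abc=d$.
- Exactly two norms, those of $r_i$ and $r_j$, are divisible by $\varpi$. Then $U_0$ is spanned by $r_1,r_2,r_3$ and $(r_i+r_j)/\varpi$. It is the neighbor of $\langle a,b,-\varepsilon c\rangle$, with $abc=\varpi d$, spanned by $r_i/\varpi$, $r_j/\varpi$ and the third vector.

Up to units, $r_i$ is the only vector on its line with squarefree norm in the form of $U_0$. Hence the frame determines both $U_0$ and the triple. Conversely, every triple gives such a $U_0$. The framed spaces thus correspond to the triples with $\sigma=\eta$.

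All neighbors of $U_0$ are invariant by Lemma 4(1), and we have seen that they include every invariant lattice of type A. Any other invariant lattice $U$ of odd determinant is a neighbor of one of these lattices $\Lambda$, and omits some $r_i$.

If the triple has type C, then two of the $r_i$ are long, and Lemma 4(3) shows that there is no such $U$. Otherwise all the $r_i$ are short, and both remaining neighbors $U$ of each $\Lambda$ are invariant. By Lemma 4(2), $\Lambda$ is the only invariant neighbor of such a $U$. So no $U$ is counted twice, and no further lattice of type C occurs.

By Lemma 3, the numbers of invariant lattices are therefore:

| triple | A | B | C | D |
|---|---|---|---|---|
| type C | 1 | 1 | 2 | 0 |
| type B⁻ | 1 | 3 | 2 | 0 |
| type B⁺ | 1 | 1 | 2 | 2 |
| type D | 3 | 3 | 0 | 4 |

Summing over triples proves the lemma. ∎

### 3.2. Corners of order greater than 2

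Put $\iota=1$ if $\eta_q=s_q$ for all $q\mid d$, and $\iota=0$ otherwise.

**Lemma 7.** *If $\iota=0$, there is no corner of order 4 or 8. If $\iota=1$, types A and B have one corner of order 8, types B⁻, C and D have one corner of order 4, and there are no other corners of these orders.*

*Proof.* The stabilizer of such a corner is a 2-group, so it preserves a lattice $\Lambda$ of type A as above. It contains a reflection interchanging the first two lines of a frame at the corner. Hence $a=b=1$, and (2) gives $\iota=1$.

Assume $\iota=1$. Let $U'=\langle1,1,-\varepsilon d\rangle$ have basis $x_1,x_2,x_3$. Identifying $x_1,x_2$ with $1,i$, we have
$$U'_{x_1+x_2}=\mathbb Z[\zeta_8]\perp\mathfrak o x_3 .$$
This lattice has a corner of order 8, with short roots $\zeta_8^n$ and long roots $\zeta_8^n(1+\zeta_8)$. Its frames there realize both triples $(1,1,d)$ and $(1,1,\varpi d)$.

For either frame, it is the only invariant lattice of type A that admits the interchange. Indeed, there are other invariant ones only when $U'$ has type D, and then they are $U'_{x_1+x_3}$ and $U'_{x_2+x_3}$, which are swapped. So this lattice is $\Lambda$. The corners for the other types come from the orbits of its dihedral group of order 16 on its neighbors and on their C-neighbors.

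The group interchanges $U'$ with the lattice $U''$ obtained by rotating through $\pi/4$. This orbit gives a corner of order 4. The third neighbor $U'''$ is preserved, and gives a corner of order 8. By Lemma 4(3) it contains the long roots, so it has type B. Consequently $U'$ has type B⁻ or D.

Each short root lies in exactly one of $U'$ and $U''$, and so does not lie in $U'''$. By Lemma 4, the two C-neighbors of $U'''$ form one orbit and give a corner of order 4. Any C-neighbors of $U'$ or $U''$ give corners of order 2. ∎

Put $\omega=0$ unless $\eta_q\equiv Nq\pmod3$ for every prime $q\ne3$ dividing $d$. When that condition holds, put $\omega=1$ if $3\mid d$ and $\omega=2$ otherwise.

**Lemma 8.** *Corners of order 3 or 6 occur only for types A⁻ and D with $\omega\neq0$. There is then exactly one. It has order 6 if $\omega=1$ and order 3 if $\omega=2$.*

*Proof.* At such a corner, the proof of Lemma 1 shows that $L_P$ is $A_2$ scaled by a totally positive $t\in\mathfrak o$. Let $z$ be primitive on the axis. The quotient $L/(L_P\perp\mathfrak oz)$ embeds in $(1-\zeta_3)^{-1}L_P/L_P\cong\mathfrak o/3$, which is a field.

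If the quotient is trivial, then $\det L=3t^2z^2$. Hence $t=1$, $3\mid d$, and the order is 6.

Otherwise $L$ is obtained by adjoining $u+\alpha z/3$, where $u=(1-\zeta_3)^{-1}$ and $3\nmid\alpha$. Pairing with $z$ gives $3\mid z^2$. Then $\det L=t^2z^2/3$ forces $t=1$ and $z^2=3\det L$. Integrality says exactly that $\alpha^2\det L\equiv1\pmod3$. Thus $3\nmid d$, the class of $\alpha$ is determined up to sign, and the order is 3.

In both cases $\det L$ determines the lattice together with its corner. Away from 3 the lattice is $A_2\perp\langle z^2\rangle$. So it has type A⁻ or D, and $\eta_q=\left(\frac{-3}q\right)\equiv Nq\pmod 3$ for the primes $q\ne3$ dividing $d$.

For existence, note that exactly one of the types A⁻ and D occurs for each $(d,\eta)$. If $3\mid d$, the first construction works for both determinants $-\varepsilon d$ and $-\varepsilon\varpi d$. It gives both values of $\eta_\varpi$, hence both values of $\eta_3$. If $3\nmid d$, the second construction works for exactly one of these determinants, because $\varpi$ is a nonresidue modulo 3. ∎

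### 3.3. The formula

Each corner of even order contributes $\frac12$ to $E$. Orders 4, 6 and 8 contribute a further $\frac14$, $\frac13$ and $\frac38$. A corner of order 3 contributes $\frac23$. Lemmas 5–8 therefore give the following.

**Theorem 2.** *If $\eta_\varpi=-1$, then*
$$24E_A=12T+9\iota+8\omega-f,\qquad 8E_B=4T+8M+5\iota-f,\qquad 4E_C=4T+\iota-f .$$
*If $\eta_\varpi=+1$, then*
$$8E_A=8E_B=4T+8S+3\iota-f,\qquad 4E_C=4(T-S)+\iota-f,\qquad 12E_D=12Z+3\iota+4\omega-f .$$

## 4. Getting a finite list

By Lemma 3, the group of type C has finite index in that of type B, which has finite index in that of type A. So if any lattice with invariants $(d,\eta)$ is reflective, then one of type A or D is. Theorem 2 and $E\ge1$ then give
$$\begin{cases}f\le12T+1&\text{if }\eta_\varpi=-1,\\ f\le\max(4T+8S-5,\ 12Z-1)&\text{if }\eta_\varpi=+1.\end{cases}\tag{3}$$

### 4.1. Counting triples

For a set $J$ of primes dividing $d$, put
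$$G_J=\frac14\sum\prod_{q\in J}\sigma_q ,$$
where the sum is over all $4\cdot3^k$ triples. Expanding $\prod_{q\in I}\frac12(1+\eta_q\sigma_q)$ gives
$$T\le2^{1-|I|}\sum_{J\subseteq I}G_J\prod_{q\in J}\eta_q\tag{4}$$
for any set $I$ of primes dividing $d$. Equality holds when $I$ contains them all.

In $G_J$, sum first over the four positions of $\varpi$, namely absent or in one of the slots. A placement of the odd primes survives exactly when the numbers of $q\in J$ with $p_q=-1$ in the three slots have equal parity. Thus $G_\emptyset=3^k$, and $G_J=0$ if $J$ contains exactly one such prime. Two such primes must share a slot, and three must occupy different slots. Writing $e,s,p$ for the symbols of $q$, and likewise for $q'$ and $q''$, we get from (2)
$$\begin{aligned}
G_{\{q\}}&=(2e+s)\prod_x\Bigl(1+2\bigl(\tfrac xq\bigr)\Bigr)&&\text{if }p=1,\\
G_{\{q,q'\}}&=(2ee'+ss')\prod_x\Bigl(1+2\bigl(\tfrac xq\bigr)\bigl(\tfrac x{q'}\bigr)\Bigr)&&\text{if }p=p'=-1,\\
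|G_{\{q,q',q''\}}|&\le2\cdot3^{k-3}\,|es+e's'+e''s''|&&\text{if }p=p'=p''=-1.
\end{aligned}\tag{5}$$
Here $x$ runs over the remaining primes of $d$.

For $d=qq'$, put $\lambda=\bigl(\frac{q'}q\bigr)$ and $\lambda'=\bigl(\frac q{q'}\bigr)$. Up to interchanging $a$ and $b$, there are five triples with product $d$:
$$\begin{array}{c|ccccc}
\text{triple}&(qq',1,1)&(q,q',1)&(q,1,q')&(q',1,q)&(1,1,qq')\\ \hline
\sigma&(e,e')&(e\lambda,e'\lambda')&(e\lambda,s'\lambda')&(s\lambda,e'\lambda')&(s,s')\\
\text{type D if}&\text{never}&s=s'=-1&s=-s'=1&s'=-s=1&ss'=-1
\end{array}\tag{6}$$
When $\sigma=\eta$, each of the first four contributes 1 to $M$ or $S$, and the last contributes $\frac12$.

**Lemma 9.** *Let $k\ge1$, and let $j$ be the number of primes $q\mid d$ with $p_q=-1$. Put $\tau=2\cdot3^k$, $3^k$ or $2\cdot3^{k-1}$ according as $j=0$, $j=1$ or $j\ge2$. Then*
$$T\le\tau,\qquad S\le\tfrac12\,3^{k-1},\qquad Z\le2\cdot3^{k-1},$$
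*and (3) implies $f\le12\tau+1$. If one prime of $d$ is a nonresidue modulo another, then $Z\le\frac12\,3^k$.*

*Proof.* The bound on $T$ is (4), with $I$ consisting of $\min(j,2)$ primes with $p_q=-1$.

A triple of type D needs a prime with $s_q=-1$. Once the other primes are placed, at most one slot for that prime gives type D. This bounds $S$, and $M+S\le\frac12\,3^k$ then bounds $Z$.

If $\bigl(\frac xq\bigr)=-1$, the condition $\sigma_q=\eta_q$ leaves at most two slots for $x$ once the other primes are placed. In that case $M+S\le3^{k-1}$. ∎

### 4.2. The candidates

We write $q_n$ for the prime of norm $n$ given in Table 1, $q_n'$ for its conjugate, and $q_n^*$ for either. Thus $q_9=3$ and $q_{25}=5$. The residue symbols used below are in Tables 1 and 2.

**Lemma 10.** *If (3) holds, then $d=1$ or $d$ appears in Table 1, 2 or 3.*

*Proof.* A prime contributes at least $(Nq-1)/2$ to $f$. In increasing order these numbers are
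$$\begin{aligned}&3,3,4,11,11,12,20,20,35,35,36,36,44,\dots&&(p_q=-1),\\ &8,8,15,15,23,23,39,39,48,48,56,56,63,63,95,\dots&&(p_q=+1).\end{aligned}$$
We begin each case with the bound $f\le12\tau+1$.

**One prime.** We get $f\le37$ if $j=1$ and $f\le73$ if $j=0$. These primes form Table 1.

**Two primes.** The bounds for $j=2,1,0$ are $73,109,217$. They leave Table 2 and the products $q\,q_{17}^*$ with $Nq=23,25,31,47$.

If $Nq=23$ or $25$, then (4) and (5) give $T\le6$. So (3) requires $f\le73$, whereas $f\ge88$.

If $Nq=31$ or $47$, then $f\ge120$. For $\eta_\varpi=+1$, (3) requires $f\le79$. For $\eta_\varpi=-1$, use (6) with $q'=q_{17}^*$. The last two triples have type D, and the second and third have different signs. Hence $M\le2$, so $T=4M\le8$ and (3) fails again.

**Three primes.** The bounds for $j\ge2$, $j=1$, $j=0$ are $217,325,649$. They leave Table 3 and
$$q_7q_7'q_{41}^*,\qquad q_7q_7'q_{47}^*,\qquad q_7^*q_9q_{31}^*,\qquad q_7^*q_{17}q_{17}',\qquad q_9q_{17}q_{17}' .$$
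In each case, apply (4) with $I$ the first two primes displayed. This gives $T\le15$. For the third family we use that $f\le217$ forces the first two signs to be $-1$. Lemma 9 gives $Z\le\frac{27}2$.

So (3) requires $f\le181$ if $\eta_\varpi=-1$, and $f\le161$ if $\eta_\varpi=+1$. The actual values are at least $189$ and $180$ respectively.

**At least four primes.** If $j\le1$, then $f\ge2880\cdot8^{k-4}>12\tau+1$. If $j\ge2$ and $k\ge5$, then $f\ge2304\cdot8^{k-5}>12\tau+1$. Hence $k=4$ and $f\le649$. This leaves $q_7q_7'q_{17}q_{17}'$, and $q_7q_7'q_9x$ with $Nx=17,23,25,31$.

For the first product, $I=\{q_7,q_7'\}$ gives $T\le41$, and Lemma 9 gives $Z\le\frac{81}2$. Since $f\ge576$, (3) fails.

For the others, $I=\{q_7,q_7',q_9\}$ gives
$$4T\le81+9+3+9+6=108 .$$
Suppose $\eta_\varpi=-1$. Then $f\le325$, so $x=q_{17}^*$, all four signs are $-1$, $f=288$ and $\iota=\omega=0$. For this $x$ we have $|G_{\{q_7,q_7'\}}|=3$ in place of the first 9. Hence $4T\le102$ and $24E_A\le18$, so $E_A\le0$ by Lemma 2. Thus $12T\le288$. In fact, evaluating the sum (4) at these signs gives $T\le19$ for $x=q_{17}$ and $T\le23$ for $x=q_{17}'$, so (3) fails.

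Suppose $\eta_\varpi=+1$, so that $f\ge324$. Fix one of the 27 placements of $q_7,q_7',x$. The prime $3$ is a nonresidue modulo both $q_7$ and $q_7'$. It therefore has at most one admissible slot when these two are apart, and at most two when they are together. So $M+S\le18$. The slot of 3 does not affect the type, and at most 9 of the 27 placements give type D. So $S\le9$ and $Z\le27$, and (3) fails. ∎

## 5. Determining reflectivity

### 5.1. An example

Take $d=q_7q_{41}$ and $\eta=(-,+)$. Then $\eta_\varpi=+1$, $f=3\cdot21=63$, $\iota=1$ and $\omega=0$. The symbols are $e=s=-1$ and $e'=s'=\lambda=\lambda'=1$. All five sign vectors in (6) equal $\eta$, so $M=3$ and $S=\frac32$. Hence
$$12E_D=72+3-63=12 .$$
The lattice of type D is reflective. It has $2M+4S=12$ corners and $E=1$, so its chamber is a 24-gon with a rotation of order 2.

Replacing $q_{41}$ by its conjugate changes both $\lambda$ and $\lambda'$. Then $M=1$, $S=\frac12$ and $E_D=-3$, so that lattice is not reflective.

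### 5.2. Proof of Theorem 1

By Lemma 5, isometry classes correspond to the choices of $d$, $\eta$ and a type. It remains to evaluate Theorem 2 on the list of Lemma 10.

**No odd prime.** Here $\eta_\varpi=-1$, $f=1$, $T=2$, $M=\frac12$, $\iota=1$ and $\omega=2$. Types A, B and C all have $E=2$. This gives **3** lattices.

**One prime.** Up to interchanging $a$ and $b$, the triples are:

| triples | $(q,1,1),(\varpi q,1,1)$ | $(q,\varpi,1),(q,1,\varpi)$ | $(1,1,q),(1,1,\varpi q)$ | $(\varpi,1,q)$ |
|---|---|---|---|---|
| sign | $e$ | $ep$ | $s$ | $sp$ |
| weight of each | 1 | 1 | ½ | 1 |

The triple $(1,1,q)$ has type D when $s=-1$, and no other does. Table 1 records the results, and contains **63** reflective lattices.

**Two primes.** The values of $M$ and $S$ come from (6). By (4) and (5),
$$T=\begin{cases}\frac12\bigl(9+\eta_q\eta_{q'}(2ee'+ss')\bigr)&\text{if }p=p'=-1,\\ \frac12\bigl(9+\eta_{q'}(2e'+s')(1+2\lambda')\bigr)&\text{if }p=-1,\ p'=1.\end{cases}$$
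If $p=p'=1$, then $\varpi$ does not affect the signs and $T=4(M+S)$. Table 2 records the results, and contains **74** reflective lattices.

**Three primes.** Up to interchanging $a$ and $b$ there are 14 triples with product $d$. Their signs (2) give $Z$ and every $G_J$, and hence $T$. These values are in Table 3.

If $\eta_\varpi=+1$, the table shows that $T\le11$ and $2S\le Z\le6$. Then (3) gives $f\le71$, so $d=q_7q_7'q_9$.

If $\eta_\varpi=-1$, the table shows that $T\le10$, so $f\le121$. Apart from $d=q_7q_7'q_9$, this allows only $f=81,96,108,117,120$. The corresponding entries have $T\le8,6,7,7,8$ respectively. Only $f=81$ satisfies (3).

Table 4 evaluates the surviving cases, and contains **6** reflective lattices.

The total is $3+63+74+6=146$. ∎

### 5.3. Comparison with the computer classifications

The following checks are not part of the proof. Our list has three triangles, and its largest polygon has 24 sides, as reported in [5]. The first entry in each of the fourteen tables of [5] matches one of our lattices in determinant and in the number of corners of each order. Our list has ten lattices with a corner of order 6, which is the number Mcleod reports [7, after Proposition 4.3].

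We have not compared our list entry by entry with the full tables of [5] or with [6, Section 9], and we claim no priority for the number 146.

## Appendix A. Description of the tables

Primes are named by their norms, so $7\cdot41'$ means $q_7q_{41}'$. The signs of $\eta$ follow the order of the primes.

In Tables 1, 2 and 4, an entry gives $f;\,T,M,S$, followed by the reflective types. A capital letter means $E=2$ and a lower-case letter means $E=1$. Every omitted type has $E\le0$. A row marked with an asterisk applies to both conjugate primes, and its count includes both.

The integrality of $E$ provides a check on the entries. So does the fact that the values of $T$ for a fixed $d$ sum to $2\cdot3^k$.

## Appendix B. Tables

**Table 1. One odd prime.**

| $q$ | generator | $s,e,p$ | $\eta=+$ | $\eta=-$ | count |
|---|---|---|---|---|---|
| 7 | 3+√2 | − − − | 4; 3,0,0 **AbC** | 3; 3,1,½ **ABCD** | 7 |
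| 7′ | 3−√2 | − + − | 4; 3,1,0 **ABC** | 3; 3,0,½ **ABCd** | 7 |
| 9 | 3 | + − − | 5; 3,½,0 **ABC** | 4; 3,1,0 **abCd** | 7 |
| 17\* | 5+2√2 | + − + | 9; 2,½,0 **ab** | 8; 4,1,0 **abCd** | 12 |
| 23 | 5+√2 | − − − | 12; 3,0,0 **a** | 11; 3,1,½ **abD** | 4 |
| 23′ | 5−√2 | − + − | 12; 3,1,0 **ab** | 11; 3,0,½ **abd** | 5 |
| 25 | 5 | + + − | 13; 3,3/2,0 **AB** | 12; 3,0,0 | 2 |
| 31 | 7+3√2 | − + + | 16; 4,1,0 **Ab** | 15; 2,0,½ | 2 |
| 31′ | 7−3√2 | − − + | 16; 0,0,0 | 15; 6,1,½ **ABCd** | 4 |
| 41\* | 7+2√2 | + + − | 21; 3,3/2,0 **ab** | 20; 3,0,0 | 4 |
| 47 | 7+√2 | − − + | 24; 0,0,0 | 23; 6,1,½ **abd** | 3 |
| 47′ | 7−√2 | − + + | 24; 4,1,0 **a** | 23; 2,0,½ | 1 |
| 71 | 11+5√2 | − − − | 36; 3,0,0 | 35; 3,1,½ | 0 |
| 71′ | 11−5√2 | − + − | 36; 3,1,0 | 35; 3,0,½ | 0 |
| 73\* | 9+2√2 | + − − | 37; 3,½,0 **a** | 36; 3,1,0 | 2 |
| 79 | 9+√2 | − − + | 40; 0,0,0 | 39; 6,1,½ | 0 |
| 79′ | 9−√2 | − + + | 40; 4,1,0 **a** | 39; 2,0,½ | 1 |
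| 97\* | 13+6√2 | + − + | 49; 2,½,0 | 48; 4,1,0 | 0 |
| 113\* | 11+2√2 | + + + | 57; 6,3/2,0 **a** | 56; 0,0,0 | 2 |
| 127 | 15+7√2 | − + + | 64; 4,1,0 | 63; 2,0,½ | 0 |
| 127′ | 15−7√2 | − − + | 64; 0,0,0 | 63; 6,1,½ | 0 |

**Table 2. Two odd primes.**

| $d$ | $\lambda,\lambda'$ | + + | − − | + − | − + | count |
|---|---|---|---|---|---|---|
| 7·7′ | − − | 16; 4,1,0 **Ab** | 9; 4,½,0 **ABC** | 12; 5,1,1 **ABcD** | 12; 5,1,0 **abC** | 12 |
| 7·9 | − + | 20; 5,1,0 **Ab** | 12; 5,1,0 **ABC** | 16; 4,1,1 **abD** | 15; 4,0,½ **ab** | 10 |
| 7′·9 | − + | 20; 3,0,0 **a** | 12; 3,1,0 **ab** | 16; 6,1,1 **ABcD** | 15; 6,1,½ **ABCd** | 11 |
| 7·17 | − + | 36; 3,1,0 | 24; 6,1,0 **Ab** | 32; 6,1,1 **d** | 27; 3,0,½ | 3 |
| 7·17′ | + − | 36; 5,0,0 **a** | 24; 4,2,0 **ab** | 32; 4,0,0 | 27; 5,1,3/2 **abD** | 6 |
| 7′·17 | + − | 36; 5,1,0 **a** | 24; 4,0,0 **a** | 32; 4,2,0 | 27; 5,0,3/2 **abd** | 5 |
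| 7′·17′ | − + | 36; 3,0,0 | 24; 6,1,0 **Ab** | 32; 6,1,1 **d** | 27; 3,1,½ | 3 |
| 7·23 | + − | 48; 6,0,0 **a** | 33; 6,3/2,0 **Ab** | 44; 3,0,0 | 36; 3,2,1 **d** | 4 |
| 7·23′ | + + | 48; 4,0,0 | 33; 4,3/2,0 **a** | 44; 5,0,0 | 36; 5,2,1 **d** | 2 |
| 7′·23 | + + | 48; 4,0,0 | 33; 4,3/2,0 **a** | 44; 5,2,1 **d** | 36; 5,0,0 | 2 |
| 7′·23′ | + − | 48; 6,2,0 **a** | 33; 6,3/2,0 **Ab** | 44; 3,0,1 | 36; 3,0,0 | 3 |
| 7·25 | − − | 52; 3,0,0 | 36; 3,0,0 | 48; 6,2,1 | 39; 6,1,½ | 0 |
| 7′·25 | − − | 52; 5,1,0 **a** | 36; 5,2,0 **a** | 48; 4,0,1 | 39; 4,0,½ | 2 |
| 7·31 | − − | 64; 4,1,0 | 45; 5,½,0 **a** | 60; 5,1,1 | 48; 4,1,0 | 1 |
| 7·31′ | + − | 64; 6,0,0 **a** | 45; 3,3/2,0 | 60; 3,0,0 | 48; 6,2,1 | 1 |
| 7′·31 | + − | 64; 4,2,0 | 45; 5,3/2,0 **a** | 60; 5,0,1 | 48; 4,0,0 | 1 |
| 7′·31′ | − − | 64; 6,1,0 **a** | 45; 3,½,0 | 60; 3,1,0 | 48; 6,1,1 | 1 |
| 7·41 | + + | 84; 3,0,0 | 60; 3,0,0 | 80; 6,0,0 | 63; 6,3,3/2 **d** | 1 |
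| 7·41′ | − − | 84; 3,0,0 | 60; 3,0,0 | 80; 6,2,1 | 63; 6,1,½ | 0 |
| 7′·41 | − − | 84; 5,1,0 | 60; 5,2,0 | 80; 4,0,1 | 63; 4,0,½ | 0 |
| 7′·41′ | + + | 84; 5,3,0 | 60; 5,0,0 | 80; 4,0,0 | 63; 4,0,3/2 | 0 |
| 7·47 | + − | 96; 6,0,0 | 69; 3,3/2,0 | 92; 3,0,0 | 72; 6,2,1 | 0 |
| 7·47′ | − − | 96; 4,1,0 | 69; 5,½,0 | 92; 5,1,1 | 72; 4,1,0 | 0 |
| 7′·47 | − − | 96; 6,1,0 | 69; 3,½,0 | 92; 3,1,0 | 72; 6,1,1 | 0 |
| 7′·47′ | + − | 96; 4,2,0 | 69; 5,3/2,0 | 92; 5,0,1 | 72; 4,0,0 | 0 |
| 9·17\* | − − | 45; 5,3/2,0 **a** | 32; 4,1,0 **a** | 40; 4,1,0 | 36; 5,1,0 | 4 |
| 9·23 | − + | 60; 5,0,0 | 44; 5,2,0 **a** | 55; 4,1,3/2 | 48; 4,0,0 | 1 |
| 9·23′ | − + | 60; 3,1,0 | 44; 3,0,0 | 55; 6,0,3/2 | 48; 6,2,0 | 0 |
| 9·25 | + + | 65; 4,3/2,0 | 48; 4,0,0 | 60; 5,0,0 | 52; 5,3,0 | 0 |
| 9·31 | + − | 80; 4,0,0 | 60; 5,1,0 | 75; 5,1,½ | 64; 4,1,1 | 0 |
| 9·31′ | + − | 80; 6,1,0 | 60; 3,1,0 | 75; 3,0,½ | 64; 6,1,1 | 0 |
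| 9·47 | − + | 120; 0,0,0 | 92; 9,2,0 **a** | 115; 9,1,3/2 | 96; 0,0,0 | 1 |
| 9·47′ | − + | 120; 6,1,0 | 92; 3,0,0 | 115; 3,0,3/2 | 96; 6,2,0 | 0 |
| 17·17′ | − − | 81; 6,3/2,0 | 64; 4,1,0 | 72; 4,1,0 | 72; 4,1,0 | 0 |

**Table 3. Three odd primes.** For $\eta_\varpi=-1$ the four values refer to $\eta=(+++),(+--),(-+-),(--+)$. For $\eta_\varpi=+1$ they refer to the negatives of these, in the same order.

| $d$ | $T$ for $\eta_\varpi=-1$ | $T$ for $\eta_\varpi=+1$ | $Z$ for $\eta_\varpi=+1$ |
|---|---|---|---|
| 7·7′·9 | 6, 8, 6, 5 | 7, 9, 7, 6 | 4, 3, 1, 3 |
| 7·7′·17 | 8, 6, 6, 8 | 6, 7, 7, 6 | 5, 2, 3, 1 |
| 7·7′·17′ | 8, 6, 6, 8 | 6, 7, 7, 6 | 1, 1, 4, 5 |
| 7·7′·23 | 4, 7, 7, 7 | 5, 8, 8, 8 | 1, 3, 5, 2 |
| 7·7′·23′ | 4, 7, 7, 7 | 5, 8, 8, 8 | 2, 3, 5, 4 |
| 7·7′·25 | 4, 10, 4, 7 | 5, 11, 5, 8 | 3, 4, 2, 3 |
| 7·7′·31 | 6, 5, 5, 6 | 8, 8, 8, 8 | 5, 3, 2, 4 |
| 7·7′·31′ | 6, 7, 7, 6 | 8, 6, 6, 8 | 4, 0, 5, 2 |
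| 7·9·17 | 7, 4, 4, 7 | 8, 8, 8, 8 | 4, 4, 3, 3 |
| 7·9·17′ | 5, 6, 6, 5 | 8, 8, 8, 8 | 3, 2, 4, 5 |
| 7′·9·17 | 7, 6, 6, 7 | 8, 6, 6, 8 | 3, 3, 2, 5 |
| 7′·9·17′ | 5, 8, 8, 5 | 4, 10, 10, 4 | 2, 5, 3, 3 |
| 7·9·23 | 6, 8, 7, 8 | 5, 7, 6, 7 | 1, 3, 5, 2 |
| 7·9·23′ | 4, 4, 9, 8 | 5, 5, 10, 9 | 0, 2, 6, 3 |
| 7′·9·23 | 8, 6, 5, 6 | 9, 7, 6, 7 | 6, 0, 0, 5 |
| 7′·9·23′ | 6, 6, 3, 6 | 9, 9, 6, 9 | 5, 3, 1, 4 |
| 7·9·25 | 7, 6, 7, 5 | 8, 7, 8, 6 | 6, 1, 3, 2 |
| 7′·9·25 | 7, 6, 5, 7 | 8, 7, 6, 8 | 6, 2, 3, 4 |

**Table 4. The surviving cases with three odd primes.**

| $d$ | $\eta$ | entry | count |
|---|---|---|---|
| 7·7′·9 | + + + | 80; 6,1,0 | 0 |
| 7·7′·9 | + − − | 48; 8,2,0 **A** | 1 |
| 7·7′·9 | − + − | 48; 6,2,0 **a** | 1 |
| 7·7′·9 | − − + | 45; 5,½,0 **a** | 1 |
| 7·7′·9 | − − − | 36; 7,2,1 **d** | 1 |
| 7·7′·9 | − + + | 60; 9,1,1 | 0 |
| 7·7′·9 | + − + | 60; 7,1,0 | 0 |
| 7·7′·9 | + + − | 64; 6,1,1 | 0 |
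| 7·7′·17\* | − − + | 81; 8,3/2,0 **a** | 2 |
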